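\documentclass{amsart}
\usepackage{latexsym, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf On the Faithfulness of the Evaluation Map for Links in the 3-Sphere}\\
\vspace{.4in}
{\footnotesize ABSTRACT}\\
{\ }\\
\parbox{4.5in}{\footnotesize \ \ \ \ \ A link with $n$ components in $S^3$ gives a map from the $n$-torus to the configuration space of $n$ points in $S^3$. For $n=3$ the homotopy class of this map is known to classify the link up to link homotopy. We show that this fails for every $n\geq 4$: one homotopy class contains the maps of a family of links, indexed by $\Z^{(n-4)!}$, no two of which are link homotopic. For $n=4$ it fails even when all linking numbers vanish, and the map does not determine Milnor's invariants.

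\noindent {\it Keywords:} Link homotopy; configuration spaces; Whitehead products.}\\
\end{center}
\tableofcontents

\section{Introduction} \label{S:intro}

DeTurck, Gluck, Komendarczyk, Melvin, Shonkwiler and Vela-Vick \cite{dg} ask whether the link homotopy class of a link in a 3-manifold is determined by the homotopy class of its evaluation map into a configuration space. For links in $S^3$ they observe that the answer is no for two components. They prove that it is yes for three, and go on to derive an $SO(4)$-invariant integral formula for the triple linking number. As far as we know, the cases of four or more components have remained open. This paper settles all of them, in the negative (Theorem~\ref{T:main}). Three is therefore the only number of components, greater than one, for which the evaluation map classifies links in $S^3$.

The corresponding question in $\R^3$ is due to Koschorke \cite{ko}, who answered it positively for homotopy Brunnian links. See \cite{cks} for a second proof and \cite{ckks} for string links. Our examples depend on a relation which holds in $S^3$ and not in $\R^3$, so they say nothing about Koschorke's question.

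Our method is the comparison of unknowns with relations used by Mellor and Thurston \cite{mt}; it is explained in Section~\ref{SS:count}. We first fix notation and state the facts we need from \cite{mi1, mi2, fh, wh}.

\subsection{Link homotopy} \label{SS:homotopy}

A {\it link} with $n$ components is an $n$-tuple of maps $L_i:S^1\to S^3$ with disjoint images. A {\it link homotopy} is a homotopy through such $n$-tuples. Every link is link homotopic to a smoothly embedded one. Throughout, $m=n-1$.

Let $K$ be an embedded link with $m$ components and let $o$ be a point of its complement. Join $o$ to the components by arcs which are disjoint apart from $o$, and let $\mu_1,\dots,\mu_m$ be the resulting meridians. For $w\in\pi_1(S^3\setminus K,o)$, let $K\cup w$ be the link obtained by adding a loop representing $w$ as the $n$th component. In particular the last component of $K\cup 1$ is split from the others. Group commutators are $[g,h]=ghg^{-1}h^{-1}$.

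\begin{defn}
The {\bf Milnor group} $G(K)$ is the largest quotient of $\pi_1(S^3\setminus K,o)$ in which, for each $i$, any two conjugates of $\mu_i$ commute.
\end{defn}

\begin{thm} \label{T:milnor} \cite{mi1, mi2}
\begin{itemize}
\item[(a)] If $K\cup w$ and $K\cup w'$ are link homotopic, then some automorphism of $G(K)$ takes each $\mu_i$ to a conjugate of itself and takes $w$ to a conjugate of $w'$.
\item[(b)] $G(K)$ is generated by the $\mu_i$. A complete set of relations says that any two conjugates of $\mu_i$ commute and that $[\mu_i,\lambda_i]=1$, where $\lambda_i$ is a word representing the $i$th longitude.
\end{itemize}
\end{thm}

Part (a) is Milnor's theorem on the invariance of the group of a link together with its meridians and longitudes, after the $n$th meridian has been killed.

\subsection{The evaluation map} \label{SS:evaluation}

Let $C_n$ be the space of ordered $n$-tuples of distinct points of $S^3$. It is simply connected.

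\begin{defn}
The {\bf evaluation map} of a link $L$ is
$$e(L):T^n\to C_n,\qquad (\theta_1,\dots,\theta_n)\mapsto (L_1(\theta_1),\dots,L_n(\theta_n)).$$
We call $e$ {\bf faithful} for $n$ components if $e(L)\simeq e(L')$ implies that $L$ and $L'$ are link homotopic.
\end{defn}

Give $\pi_{k+1}(C_n)=\pi_k(\Omega C_n)$ degree $k$, and write $[\ ,\ ]$ for the Samelson product, which is the Whitehead product up to sign \cite[Chapter X]{wh}. It satisfies $[a,b]=-(-1)^{|a||b|}[b,a]$, and $[a,\ \cdot\ ]$ is a graded derivation. In particular, for $a$ and $b$ of degree 1,
$$[a,b]=[b,a],\qquad [[a,b],c]=[a,[b,c]]+[b,[a,c]].$$

Let $t_{ij}\in\pi_2(C_n)$ be the class in which point $i$ runs over a small outward oriented sphere about point $j$, the other points being fixed. For distinct $i,j,k,l$ we have
\begin{equation} \label{E:braid}
t_{ji}=-t_{ij},\qquad [t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ki}+t_{kj}]=0.
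\end{equation}
These are the infinitesimal braid relations, which already hold for configurations in $\R^3$ \cite{fh}. In $S^3$ with $n-1$ points removed, the small spheres about those points together form a boundary. This gives one further relation for each $i$:
\begin{equation} \label{E:sphere}
\sum_{j\neq i}t_{ij}=0.
\end{equation}

{\sc Notation:} Put $x_i=t_{ni}$ for $1\leq i\leq m$. From (\ref{E:braid}), for distinct $a,b,c\leq m$,
\begin{equation} \label{E:action}
[t_{ab},x_b]=[x_a,x_b],\qquad [t_{ab},x_a]=-[x_a,x_b],\qquad [t_{ab},x_c]=0.
\end{equation}
The same formulas hold with any other index in the role of $n$.

\subsection{Unknowns and relations} \label{SS:count}

Mellor and Thurston \cite{mt} proved that new link homotopy invariants exist by treating unitrivalent diagrams as unknowns and instances of the link relation as linear equations, and then comparing their numbers. Lin \cite{lin} later wrote such invariants down. We make the comparison twice, once for links and once for maps.

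The unknowns are the trees with one leaf of each color $1,\dots,n$. Rooted at the leaf $n$, they are the Lie monomials which use each of $m$ letters once, and they span a space of dimension $(m-1)!$. When components $a$ and $b$ have non-zero linking number, the link relation kills the monomials in which $a$ is bracketed directly with $b$.

For maps, the same trees appear as brackets of the $x_i$, and the relations are the classes $[t_{ab},z]$. Here $z$ ranges over a whole homotopy group, so there are more relations than before. The extra ones concern brackets in which some color is repeated or missing, but (\ref{E:sphere}) can turn such brackets into trees with distinct colors.

We therefore look for linking numbers for which the first system has a solution and the second does not. For $n=4$ and a single non-zero linking number there are two unknowns. Links impose one relation on them, while maps impose at least three. This count is how the examples were found. The proofs below exhibit the relations and the solutions explicitly, and do not assume the diagrammatic theory.

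\section{Non-detection results for the evaluation map} \label{S:nondetection}

Let $X$ be simply connected, let $f:T^n\to X$, and let $\gamma\in\pi_n(X)$. Write $f\#\gamma$ for the map obtained by pinching off a sphere inside a small disc of $T^n$ and mapping that sphere by $\gamma$. This defines an action of $\pi_n(X)$ on homotopy classes of maps. We denote the stabilizer of the class of $f$ by $\Ind(f)$.

\subsection{Previous results} \label{SS:previous}

We need two lemmas. The first is the Whitehead product indeterminacy of Barcus and Barratt \cite{bb}. The second rests on Fox's identification of commutators with Whitehead products \cite{fox}, which is applied to Brunnian links in \cite{cks}. We prove both in the form in which they will be used.

\begin{lem} \label{L:ind}
Let $f:T^n\to X$ with $X$ simply connected, and let $A\subset\{1,\dots,n\}$ with $2\leq |A|<n$. Suppose that the restriction of $f$ to the coordinate torus $T^A$ is homotopic to the collapse $T^A\to S^{|A|}$ followed by $\alpha\in\pi_{|A|}(X)$. Then $[\alpha,z]\in\Ind(f)$ for every $z\in\pi_{n-|A|+1}(X)$.
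\end{lem}

{\sc Proof:} Write $T^n=T^A\times T^B$. Choose a disc $D^A\subset T^A$, and a disc $D^B\subset T^B$ about the base point. After a homotopy, $f(a,b)=\alpha(a)$ for $b\in D^B$, where $\alpha:T^A\to X$ sends everything outside the interior of $D^A$ to the base point $*$. Represent $z$ by a map $D^B\times[0,1]\to X$ sending the boundary to $*$.

Outside the interior of the cell $D^A\times D^B$, define a homotopy $F$ by
$$F(a,b,s)=\begin{cases} f(a,b) & b\notin\operatorname{int}D^B,\\ z(b,s) & b\in D^B,\ a\notin\operatorname{int}D^A.\end{cases}$$
Both formulas give $*$ where they overlap, and $F$ agrees with $f$ at $s=0$ and $s=1$. Extend $F$ over the cell, starting from $f$. The final map $f'$ agrees with $f$ off the cell, so $f'\simeq f\#\gamma$ for some $\gamma$.

Up to sign, $\gamma$ is the class of the map on the boundary of $D^A\times(D^B\times[0,1])$ given by $F$ on the sides and by $f$ on both ends. This map is $\alpha$ on $D^A\times\partial(D^B\times[0,1])$ and $z$ on $\partial D^A\times(D^B\times[0,1])$. By definition it is the Whitehead product of $\alpha$ and $z$. Since $f'\simeq f$, the lemma follows. $\Box$

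\medskip
Suppose $L$ lies in $\R^3\subset S^3$. The second homology of the configuration space of $\R^3$ is detected by the degrees of the pairwise Gauss maps. On the torus $T^{\{a,b\}}$, only the Gauss map of the pair $a,b$ can have non-zero degree, and that degree is the linking number. So Lemma~\ref{L:ind} gives
\begin{equation} \label{E:ind}
\operatorname{lk}(L_a,L_b)\,[t_{ab},z]\in\Ind(e(L))\qquad\text{for all } z\in\pi_{n-1}(C_n).
\end{equation}

\begin{lem} \label{L:comm}
Let $K$ be an embedded link with $m$ components. Let $w_1,\dots,w_r$ be iterated commutators, each using every $\mu_i$ exactly once, and let $W_j\in\pi_n(C_n)$ be the corresponding brackets of the $x_i$. Then there are signs $\varepsilon_j$ such that, for all integers $k_j$,
$$e(K\cup w_1^{k_1}\cdots w_r^{k_r})\simeq e(K\cup 1)\#\Big(\sum_j\varepsilon_jk_jW_j\Big).$$
The same is true for links and configurations in $\R^3$.
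\end{lem}

{\sc Proof:} Choose a small round ball about a point $q_i$ of $K_i$, meeting $K$ in a diameter. Let $V_i$ be its boundary sphere together with an arc from the equator to $o$, so that $\mu_i$ runs along the arc and around the equator. The $V_i$ meet only at $o$. Put $V_A=\bigcup_{i\in A}V_i$. Reparametrize $K_i$ so that it is constant, equal to $q_i$, on a closed interval $J_i\subset S^1$.

By a {\it family} we mean a continuous family of loops $u_\theta$ based at $o$, indexed by $\theta\in T^m$, such that $u_\theta$ misses every point $K_i(\theta_i)$. A family gives the map $(\theta,s)\mapsto(K_1(\theta_1),\dots,K_m(\theta_m),u_\theta(s))$ from $T^n$ to $C_n$. Homotopic families give homotopic maps, and the constant family $w$ gives $e(K\cup w)$.

Call a family {\it supported on $A$} if it depends only on the $\theta_i$ with $i\in A$, takes values in $V_A$, and is the constant loop unless $\theta_i\in\operatorname{int}J_i$ for all $i\in A$. Such a family determines a class in $\pi_{|A|}(\Omega V_A)$.

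First we show that the constant family $\mu_i$ is homotopic to a family supported on $\{i\}$ whose class is a generator of $\pi_1(\Omega V_i)$. As $\theta_i$ goes once around the complement of $\operatorname{int} J_i$, the point $K_i(\theta_i)$ leaves the ball through one hemisphere, say the upper one, and returns through the lower one. Until it has left, contract $\mu_i$ over the lower hemisphere. While it is outside, move this contraction through the ball to the upper hemisphere, and keep it there from then on. These contractions miss $K_i(\theta_i)$. Extend the resulting homotopy over $J_i$ inside $V_i$. The new family is supported on $\{i\}$, and its class is the sphere formed by the two hemispheres.

Next let $u$ and $v$ be supported on disjoint sets $A$ and $B$. Outside the open box $\prod_{i\in A\cup B}\operatorname{int}J_i$, one of $u_\theta$ and $v_\theta$ is constant. There the commutator $[u_\theta,v_\theta]$ has a standard contraction inside the image of the other loop. Where both are constant, both contractions are constant, so they fit together. Extend this homotopy over the box inside $V_{A\cup B}$. It is a homotopy of families, because $K_i(\theta_i)=q_i$ on the box for $i\in A\cup B$, and the other components miss $V_{A\cup B}$. The result is supported on $A\cup B$, and its class is by definition the Samelson product of the classes of $u$ and $v$.

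By induction, $w_j$ is homotopic to a family supported on $\{1,\dots,m\}$ whose class is, up to sign, the corresponding bracket of the spheres. The map it defines differs from $e(K\cup1)$ only on the cube $J_1\times\dots\times J_m\times[0,1]$, where $e(K\cup 1)$ is constant. The $i$th sphere represents $\pm x_i$ in $C_n$, so the difference is $\pm W_j$. Concatenating such families adds their classes. $\Box$

\subsection{The case of four components} \label{SS:four}

We now define the links. For $m\geq3$, let $\Gamma_m$ be the graph on $\{1,\dots,m\}$ whose edges are
$$\{1,b\}\ \text{ for } 3\leq b\leq m,\qquad\text{together with }\{2,m\}\text{ if } m\geq4.$$
It is a forest. Let $K^m\subset\R^3$ be a link with a diagram in which components $a$ and $b$ form a single Hopf clasp when $\{a,b\}$ is an edge, and which has no other crossings. Thus $K^3$ is a Hopf link, with components 1 and 3, together with a split unknot.

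For an ordering $\sigma=(\sigma_3,\dots,\sigma_{m-1})$ of $\{3,\dots,m-1\}$, put
$$p_\sigma=[\cdots[[\mu_2,\mu_{\sigma_3}],\mu_{\sigma_4}],\dots,\mu_{\sigma_{m-1}}],\qquad w_\sigma=[[p_\sigma,\mu_1],\mu_m].$$
For $m=3$ the ordering is empty and $p_\sigma=\mu_2$. There are $(m-3)!=(n-4)!$ orderings. List them in some order, and for $k=(k_\sigma)\in\Z^{(n-4)!}$ put
$$L(k)=K^m\cup\prod_\sigma w_\sigma^{k_\sigma}.$$
Let $W_\sigma$ be the bracket of the $x_i$ corresponding to $w_\sigma$. By (\ref{E:ind}), the group $\Ind(e(L(0)))$ contains $[t_{ab},z]$ for every edge $\{a,b\}$ of $\Gamma_m$ and every $z\in\pi_{n-1}(C_n)$.

\begin{thm} \label{T:four}
If $n=4$, then $e(L(k))\simeq e(L(0))$ for every even integer $k$.
\end{thm}

{\sc Proof:} Here $W=[[x_2,x_1],x_3]$. By (\ref{E:sphere}), $x_2=-x_1-x_3$. Put $Y=[x_1,x_3]$. Since $[[x_1,x_1],x_3]=2[x_1,Y]=-2[Y,x_1]$, we get
$$W=2[Y,x_1]-[Y,x_3].$$
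So the two unknowns are $[Y,x_1]$ and $[Y,x_3]$. We obtain three relations on them by bracketing $t_{13}$ with $[x_1,x_1]$, $[x_1,x_3]$ and $[x_3,x_3]$. The first and the last suffice. By (\ref{E:action}),
$$[t_{13},[x_1,x_1]]=-2[Y,x_1],\qquad [t_{13},[x_3,x_3]]=2[Y,x_3].$$
Therefore
$$2W=-[t_{13},\,2[x_1,x_1]+[x_3,x_3]\,]\in\Ind(e(L(0))),$$
and Lemma~\ref{L:comm} finishes the proof. $\Box$

\subsection{The case of five or more components} \label{SS:five}

\begin{thm} \label{T:five}
If $n\geq5$, then $e(L(k))\simeq e(L(0))$ for every $k\in\Z^{(n-4)!}$.
\end{thm}

{\sc Proof:} By Lemma~\ref{L:comm} it is enough to show that each $W_\sigma$ lies in $\Ind(e(L(0)))$.

We first write $Y=[x_1,x_m]$ in terms of the edges of $\Gamma_m$. Add the relations (\ref{E:sphere}) for $i=1$ and $i=2$. The terms $t_{12}$ and $t_{21}$ cancel, leaving
$$x_1+x_2=\sum_{b=3}^m(t_{1b}+t_{2b}).$$
Bracket this with $t_{1m}$. By (\ref{E:action}) the left side becomes $-Y$. On the right, the terms $t_{2b}$ with $b<m$ drop out by (\ref{E:braid}). So
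\begin{equation} \label{E:Y}
Y=-[t_{1m},u],\qquad\text{where } u=t_{2m}+\sum_{b=3}^mt_{1b}.
\end{equation}
Since $m\geq4$, the class $t_{1m}$ and every term of $u$ belong to edges of $\Gamma_m$.

Next we write $W_\sigma$ as a bracket with $Y$. Let $p$ be the Lie monomial corresponding to $p_\sigma$. It uses each letter $b\in\{2,\dots,m-1\}$ once. Let $p(x)$, $p(t)$ and $p(s)$ be the results of substituting $x_b$, $t_{1b}$ and $s_b=t_{1b}+x_b$ for the letter $b$. Thus $W_\sigma=[[p(x),x_1],x_m]$.

For distinct $b,c\in\{2,\dots,m-1\}$ we have $[t_{1b},x_c]=0$. No letter is repeated in $p$, so the mixed terms in the expansion of $p(s)$ vanish, and
$$p(s)=p(t)+p(x).$$
By (\ref{E:action}), $[s_b,x_1]=0$ for every $b$. Hence $[p(s),x_1]=0$, that is, $[p(t),x_1]=-[p(x),x_1]$. Also $[p(t),x_m]=0$, because $[t_{1b},x_m]=0$ for $2\leq b\leq m-1$. It follows that
$$[p(t),Y]=[[p(t),x_1],x_m]=-W_\sigma.$$

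Combining this with (\ref{E:Y}) and the Jacobi identity,
$$W_\sigma=\pm[[t_{1m},u],p(t)]=\pm\Big(\big[t_{1m},[u,p(t)]\big]+\big[u,[t_{1m},p(t)]\big]\Big).$$
The right side is a sum of classes $[t_{ab},z]$ with $\{a,b\}$ an edge of $\Gamma_m$ and $z\in\pi_{n-1}(C_n)$. So it lies in $\Ind(e(L(0)))$. $\Box$

\medskip
{\sc Remark:} For $n=3$ there is no room for extra relations. By (\ref{E:sphere}) every $t_{ab}$ equals $\pm x_1$, and the only tree is $[x_1,x_2]=-[x_1,x_1]$. So (\ref{E:ind}) gives just the multiples of this tree by the linking numbers. That is the usual indeterminacy of the triple linking number, in agreement with \cite{dg}.

\section{Existence results for links} \label{S:existence}

We now show that the trees killed in Section~\ref{S:nondetection} survive in link homotopy.

\subsection{Solutions of the link relations} \label{SS:solutions}

Arrange the colors $1,\dots,m$ in a row so that no two neighbors form an edge of $\Gamma_m$. Expand a Lie monomial into associative words, and take the coefficient of the word spelled by the row. This coefficient vanishes whenever the two ends of an edge are bracketed directly, so it solves the system of Section~\ref{SS:count}. We turn it into a statement about links with unitriangular matrices, as in Dwyer's treatment of Massey products \cite{dw}.

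Let $U$ be the group of upper unitriangular $(m+1)\times(m+1)$ matrices over $\Z$ or $\Z/3$, and let $E_{ij}$ denote the matrix units. We use three elementary facts.
\begin{itemize}
\item[(i)] The matrices $1+E_{i,i+1}$ and $1+E_{j,j+1}$ commute unless $|i-j|=1$.
\item[(ii)] Any two conjugates of $1+E_{j,j+1}$ commute. Indeed, they lie in the abelian normal subgroup of matrices $1+M$ with $M$ supported in rows $\leq j$ and columns $>j$.
\item[(iii)] Let $g_j$ be a conjugate of $1+E_{j,j+1}$ for $j=1,\dots,m$. An iterated commutator using each $g_j$ once equals the central element $1+cE_{1,m+1}$. Here $c$ is the coefficient of $X_1X_2\cdots X_m$ in the corresponding Lie monomial.
\end{itemize}
The last holds because $U$ has nilpotency class $m$, so such a commutator depends only on the superdiagonals of the $g_j$ and is computed by the Lie bracket.

\begin{thm} \label{T:distinct}
Let $n\geq4$. If $L(k)$ and $L(k')$ are link homotopic, then $k=k'$.
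\end{thm}

{\sc Proof:} Fix an ordering $\sigma$, and consider the row $(1,2,\sigma_3,\dots,\sigma_{m-1},m)$. In it, the only neighbor of 1 is 2, and for $m\geq4$ the colors 2 and $m$ are not neighbors. So no two neighbors form an edge of $\Gamma_m$.

To every arc of the component in position $j$ of the row, assign the integer matrix $1+E_{j,j+1}$. Components which cross in the diagram of $K^m$ are not neighbors, so by (i) all the Wirtinger relations hold. By (ii) we obtain a homomorphism $\rho_\sigma:G(K^m)\to U$.

Let $\tau$ be another ordering, possibly equal to $\sigma$. In the expansion of $[[p_\tau,X_1],X_m]$, the words which begin with $X_1$ and end with $X_m$ are those of $-X_1\,p_\tau\,X_m$. The only word of $p_\tau$ which begins with $X_2$ is $X_2X_{\tau_3}\cdots X_{\tau_{m-1}}$, and it has coefficient 1. So by (iii),
$$\rho_\sigma(w_\tau)=\begin{cases}1-E_{1,m+1}&\tau=\sigma,\\ 1&\tau\neq\sigma.\end{cases}$$
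Again by (iii), these values do not change if each meridian is replaced by a conjugate.

Now suppose $L(k)$ and $L(k')$ are link homotopic, and let $\phi$ be the automorphism given by Theorem~\ref{T:milnor}(a). Then $\rho_\sigma\phi$ takes the last component of $L(k)$ to $1-k_\sigma E_{1,m+1}$. This must be conjugate to the central element $1-k'_\sigma E_{1,m+1}$, so $k_\sigma=k'_\sigma$. As $\sigma$ was arbitrary, $k=k'$. $\Box$

\medskip
Applying Theorems~\ref{T:four}, \ref{T:five} and \ref{T:distinct} to the links $L(2k)$ gives the main result.

\begin{thm} \label{T:main}
For every $n\geq4$ there is a family of $n$-component links in $S^3$, indexed by $\Z^{(n-4)!}$, such that no two are link homotopic and all their evaluation maps are homotopic.
\end{thm}

The cases $n=2$ and $n=3$ are treated in \cite{dg}, and all knots are link homotopic. So we have:

\begin{cor} \label{C:faithful}
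The evaluation map for links in $S^3$ is faithful for $n$ components if and only if $n=1$ or $n=3$.
\end{cor}

\subsection{Algebraically split links} \label{SS:split}

The integral formula of \cite{dg} concerns links whose linking numbers vanish, so one might hope that $e$ is faithful on such links. It is not. In the next example the two systems of relations both have full rank, but they span different lattices.

\begin{thm} \label{T:split}
There are two 4-component links in $S^3$, with all linking numbers zero, whose evaluation maps are homotopic and which are not link homotopic. They are distinguished by a Milnor invariant of length 4.
\end{thm}

{\sc Proof:} Take $o=\infty$. Let $K\subset\R^3$ consist of a 2-component unlink, with meridians $g$ and $h$, and a third component representing $[g,h]^3$. Its linking numbers are zero and its triple linking number is $\pm3$. Put $f=e(K\cup1)$ and $Y=[t_{31},t_{32}]$.

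The evaluation map of an unlink is null-homotopic. So by Lemma~\ref{L:comm} in $\R^3$, the restriction of $f$ to $T^{\{1,2,3\}}$ is homotopic to the collapse followed by $\pm3Y$. By Lemma~\ref{L:ind},
\begin{equation} \label{E:three}
3[Y,t_{12}]\in\Ind(f).
\end{equation}

We express this class in terms of trees. Apply (\ref{E:action}) with 3 in the role of $n$. This gives $[t_{12},t_{32}]=Y$ and $[t_{12},t_{31}]=-Y$, and so
$$[t_{12},Y]=-[Y,t_{32}]-[t_{31},Y]=[t_{32}-t_{31},Y].$$
Thus $c=t_{12}+t_{23}+t_{31}$ satisfies $[Y,c]=0$. By (\ref{E:sphere}), $x_1=t_{12}+t_{13}$ and $x_2=t_{21}+t_{23}$, so $x_1-x_2=3t_{12}-c$. Therefore
$$3[Y,t_{12}]=[Y,x_1]-[Y,x_2].$$
By (\ref{E:action}),
$$[Y,x_1]=[t_{32},[t_{31},x_1]]=[t_{32},[x_3,x_1]]=-[[x_3,x_2],x_1],$$
and in the same way $[Y,x_2]=-[[x_3,x_1],x_2]$. So (\ref{E:three}) says that
$$[[x_3,x_1],x_2]-[[x_3,x_2],x_1]\in\Ind(f).$$
By Lemma~\ref{L:comm}, there are signs $\varepsilon_1,\varepsilon_2$ such that the word
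$$w=[[\mu_3,\mu_1],\mu_2]^{\varepsilon_1}\,[[\mu_3,\mu_2],\mu_1]^{\varepsilon_2}$$
satisfies $e(K\cup w)\simeq e(K\cup1)$. Both links have all linking numbers zero.

It remains to show that $w\neq1$ in $G(K)$. Work in the $4\times4$ unitriangular matrices over $\Z/3$, and send
$$\mu_3\mapsto1+E_{12},\qquad\mu_1\mapsto1+E_{23},\qquad\mu_2\mapsto1+E_{34}.$$
We check the relations of Theorem~\ref{T:milnor}(b). Conjugates of each $\mu_i$ commute, by (ii). Let $\{i,j,l\}=\{1,2,3\}$. The linking numbers of $K$ vanish and its triple linking number is $\pm3$, so $\lambda_i$ equals $[\mu_j,\mu_l]^{\pm3}$ modulo the normal closure of $\mu_i$, which commutes with $\mu_i$. The image of $[\mu_j,\mu_l]$ has the form $1+M$ with $M^2=0$, so its cube is 1. Hence the relation $[\mu_i,\lambda_i]=1$ holds, and we have a homomorphism from $G(K)$.

The word $X_3X_1X_2$ has coefficient 1 in $[[X_3,X_1],X_2]$ and coefficient 0 in $[[X_3,X_2],X_1]$. By (iii), $w$ maps to $1+\varepsilon_1E_{14}\neq1$. By Theorem~\ref{T:milnor}(a), $K\cup w$ is not link homotopic to $K\cup1$.

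Finally, the only non-zero Milnor invariants of length at most 3 with distinct indices, for either link, are the triple linking numbers $\pm3$ of $K$. So $\bar\mu(3124)$ is defined modulo 3. It is the coefficient of $X_3X_1X_2$ just computed, namely $\varepsilon_1$ for $K\cup w$ and $0$ for $K\cup1$. $\Box$

\begin{cor}
For 4-component links in $S^3$, the homotopy class of the evaluation map does not determine Milnor's link homotopy invariants, even when all linking numbers vanish.
\end{cor}

\section{Questions} \label{S:questions}

\begin{quest}
When exactly do two 4-component links in $S^3$ have homotopic evaluation maps?
\end{quest}

These links were classified up to link homotopy by Levine \cite{le}. Lemma~\ref{L:ind} gives only a subgroup of $\Ind(e(L))$, so our identifications need not be the only ones.

\begin{quest}
Is $e$ faithful on algebraically split links for any $n\geq5$?
\end{quest}

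Theorem~\ref{T:split} cannot be extended by adding a split component. That component can be moved to $\infty$, and the evaluation map then contains the evaluation map of the other components in $\R^3$.

\begin{quest}
Are the finite type invariants of \cite{mt, lin} determined by the homotopy class of the evaluation map in $S^3$?
\end{quest}

Our examples differ only by trees which use every color. The invariants of \cite{lin} are built from linking numbers and triple linking numbers, and we have not compared the two systems of relations at that level.

\begin{quest}
For which other closed 3-manifolds, and which $n$, does $e$ fail to be faithful?
\end{quest}

When the fundamental group is finite, there is an analogue of (\ref{E:sphere}) in which the sum runs over all lifts of the points to the universal cover. This gives many more unknowns, and the count has to be made again.

\section{Acknowledgements}

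The question answered here comes from \cite{dg}, and the strategy of comparing unknowns with link relations comes from \cite{mt}. Lemmas~\ref{L:ind} and \ref{L:comm} adapt arguments from \cite{bb, fox, cks}.

\begin{thebibliography}{99}

\bibitem{bb} W. D. Barcus and M. G. Barratt, {\it On the homotopy classification of the extensions of a fixed map}, Trans. Amer. Math. Soc. 88 (1958), 57--74.

\bibitem{ckks} F. R. Cohen, R. Komendarczyk, R. Koytcheff and C. Shonkwiler, {\it Homotopy string links and the $\kappa$-invariant}, arXiv:1504.03233.

\bibitem{cks} F. R. Cohen, R. Komendarczyk and C. Shonkwiler, {\it Homotopy Brunnian links and the $\kappa$-invariant}, Proc. Amer. Math. Soc. 143 (2015), 1347--1362.

\bibitem{dg} D. DeTurck, H. Gluck, R. Komendarczyk, P. Melvin, C. Shonkwiler and D. S. Vela-Vick, {\it Pontryagin invariants and integral formulas for Milnor's triple linking number}, arXiv:1101.3374.

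\bibitem{dw} W. G. Dwyer, {\it Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975), 177--190.

\bibitem{fh} E. R. Fadell and S. Y. Husseini, {\it Geometry and Topology of Configuration Spaces}, Springer, 2001.

\bibitem{fox} R. H. Fox, {\it Homotopy groups and torus homotopy groups}, Ann. of Math. 49 (1948), 471--510.

\bibitem{ko} U. Koschorke, {\it A generalization of Milnor's $\mu$-invariants to higher-dimensional link maps}, Topology 36 (1997), 301--324.

\bibitem{le} J. P. Levine, {\it An approach to homotopy classification of links}, Trans. Amer. Math. Soc. 306 (1988), 361--387.

\bibitem{lin} X.-S. Lin, {\it Finite type link-homotopy invariants}, Enseign. Math. 47 (2001), 315--327.

\bibitem{mt} B. Mellor and D. Thurston, {\it On the existence of finite type link homotopy invariants}, arXiv:math/0010206.

\bibitem{mi1} J. Milnor, {\it Link groups}, Ann. of Math. 59 (1954), 177--195.

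\bibitem{mi2} J. Milnor, {\it Isotopy of links}, in Algebraic Geometry and Topology, Princeton University Press, 1957, 280--306.

\bibitem{wh} G. W. Whitehead, {\it Elements of Homotopy Theory}, Springer, 1978.

\end{thebibliography}

\end{document}
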